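\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf A short proof of exponential error decay\\ from binary measurements of sparse signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In one-bit compressed sensing, each linear measurement of a sparse signal is only compared with a threshold. Baraniuk, Foucart, Needell, Plan, and Wootters proved that Gaussian measurements and adaptive thresholds allow efficient, robust recovery of all sparse vectors in the unit ball with error $e^{-\Omega(\lambda)}$, where $\lambda$ is the oversampling factor. Their proof and its later simplifications estimate both the direction and the magnitude of the current error in every round. We show that magnitude recovery is unnecessary. A step of prescribed size already shrinks the error bound by a constant factor, as one sees by expanding a square. The resulting proof takes about a page, uses only Gaussian concentration and a net, and covers additive noise and sign flips. We then use the same two lemmas to give short proofs for both of the original algorithms.
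\end{abstract}

\section{Introduction}

Compressed sensing recovers an $s$-sparse vector $x\in\R^n$ from about $s\log(n/s)$ linear measurements $\ip{a_i}{x}$. A digital device has to quantize these numbers, and in \emph{one-bit compressed sensing} \cite{BB} it keeps a single bit of each. Exact recovery is then impossible, and the question is how quickly the error decreases with the number $m$ of measurements. The answer is expressed through the \emph{oversampling factor}
\[
\lambda:=\frac{m}{q_0},\qquad q_0:=s\log(en/s).
\]
We write $\log(en/s)$ because $\log(n/s)$ degenerates as $s$ approaches $n$. For $s\le n/2$ the two differ by a factor of at most $5/2$.

\subsection{Motivation and previous work}

When the bits are the signs of the measurements, the worst-case error cannot decay faster than $1/\lambda$, up to a logarithmic factor \cite{JLBB}. Baraniuk, Foucart, Needell, Plan, and Wootters \cite{BFNPW} showed that adaptive thresholds improve this to $e^{-\Omega(\lambda)}$. Their argument has three layers. First, a batch of bits determines the direction of a sparse vector. Second, a random dither or a triangulation supplies its magnitude. Third, this estimator is applied repeatedly to the current error. The first two layers rest on the restricted isometry property, the sign product embedding property \cite{PV13}, the $\ell_1$-quotient property \cite{Woj}, and a theorem on random hyperplane tessellations \cite{PV14}.

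Foucart \cite{Fou17} later derived direction recovery from an $\ell_1/\ell_2$ restricted isometry property alone. Dirksen, Jung, and Rauhut \cite{DJR} analyzed the noiseless cone program of \cite{BFNPW} in the same way. The simplest complete treatment known to us is that of Foucart and Lynch \cite{FLy}, written for low-rank matrices. It derives everything from one restricted isometry property, but it keeps the three layers.

\subsection{Our contributions}

We replace the three layers by a single induction. It needs no dither, no normalization, and no preliminary recovery theorem.

\subsubsection{Adaptive measurement model}

The model is that of \cite{BFNPW}. The matrix $A\in\R^{m\times n}$ has independent standard normal entries and rows $a_1,\dots,a_m$. The recorded bits are
\begin{equation}\label{eq:model}
y_i=f_i\,\sign\big(\ip{a_i}{x}-\tau_i+e_i\big),\qquad i=1,\dots,m.
\end{equation}
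The threshold $\tau_i$ may depend on $A$ and on the bits recorded earlier. The noise $e\in\R^m$ and the signs $f\in\{\pm1\}^m$ may be adversarial, and an index with $f_i=-1$ is called a \emph{flip}. The rows are split into $T=\lfloor m/q\rfloor$ batches $A^{(1)},\dots,A^{(T)}$ of $q$ rows each, and leftover rows are ignored.

\subsubsection{Overview of the main result}

Algorithm~\ref{alg} compares each measurement of the signal with the same measurement of the current estimate. It then takes a step whose size was fixed in advance. The decoder reproduces the iterates from $A$ and the bits in time $O(mn)$, so the thresholds need not be stored.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{matrix $A$; sparsity $s$; bound $R$ on $\|x\|_2$; batch size $q$}
$x_0\gets0$, \quad $\kappa\gets\sqrt{\pi/2}\,/q$, \quad $r_t\gets R\,(9/10)^t$ for $t=0,\dots,T$\;
\For{$t=1,\dots,T$}{
record the bits $y^{(t)}$ of batch $t$ using the thresholds $\tau^{(t)}=A^{(t)}x_{t-1}$\;
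$x_t\gets H_s\big(x_{t-1}+\tfrac12 r_{t-1}\,\kappa\,(A^{(t)})^*y^{(t)}\big)$ \tcp*{keep the $s$ largest entries}
}
\Return{$x_T$}
\caption{Adaptive quantization and recovery}\label{alg}
\end{algorithm}

\begin{theorem}[Main theorem]\label{thm:main}
There are absolute constants $C\ge1$ and $c,\eta>0$ with the following property. Let $R>0$ and $m\ge q\ge Cq_0$. With probability at least $1-3Te^{-cq}$ over $A$, the output of Algorithm~\ref{alg} satisfies
\[
\|x-x_T\|_2\le R\,(9/10)^T
\]
simultaneously for all $s$-sparse $x$ with $\|x\|_2\le R$, all $e$ with $\|e\|_\infty\le\eta R\,(9/10)^T$, and all $f$ with at most $\eta q$ flips in each batch.
\end{theorem}

For $q=\lceil Cq_0\rceil$ we have $\lambda/(4C)\le T\le\lambda$. The error is then at most $R\,2^{-c'\lambda}$ for an absolute constant $c'>0$, with failure probability at most $3\lambda e^{-cs\log(en/s)}$. This is the guarantee of \cite[Theorem~1 and Corollary~7]{BFNPW}. Those statements refer to two particular algorithms, so we also prove the guarantee for both of them, in Theorem~\ref{thm:orig}.

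\subsubsection{Robustness}

The result in \cite{BFNPW} allows noise with $\|e\|_\infty\le\eta2^{-T}\|x\|_2$. Its hard-thresholding version also allows $cs\log(n/s)$ flips in total. Theorem~\ref{thm:main} covers both, since $2^{-T}\|x\|_2\le R\,(9/10)^T$ and the budget of flips applies to each batch separately.

\subsection{Organization}

Section~\ref{sec:batch} explains the idea and states two lemmas about a single batch. Section~\ref{sec:orig} states the result for the original algorithms. The proofs are in Section~\ref{sec:proofs}, where Section~\ref{sec:mainproof} contains the entire proof of Theorem~\ref{thm:main}. Section~\ref{sec:disc} describes the sources of the ideas.

\subsection{Notation}

We write $\Sigma_k$ for the set of vectors with at most $k$ nonzero entries. The vector $v_U$ agrees with $v$ on the index set $U$ and vanishes elsewhere. The map $H_k$ keeps $k$ entries of largest modulus and sets the others to zero, with ties broken by a fixed rule. It is the identity if $k\ge n$. We put $H_k'(v)=H_k(v)/\|H_k(v)\|_2$ and $\sign(0)=1$, and $\odot$ denotes the entrywise product.

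\section{Doing without magnitude recovery}\label{sec:batch}

Suppose that the current error $h\neq0$ has norm at most $r$ and that we know only its direction. A step of length $r/2$ in that direction leaves the error
\[
\Big\|h-\frac r2\,\frac{h}{\|h\|_2}\Big\|_2=\Big|\,\|h\|_2-\frac r2\,\Big|\le\frac r2 .
\]
If $h$ is small, the step overshoots and the error grows. But the \emph{bound} on the error is halved in every case, and the induction only needs the bound. Hard thresholding will cost a factor $\sqrt3$, which we can afford because $\sqrt3/2<9/10$.

Two lemmas make this work with bits in place of the true direction. Call a matrix $B$ with $q$ rows \emph{$(k,\eps)$-good} if, with $\kappa=\sqrt{\pi/2}\,/q$,
\[
\big|\,\kappa\|Bv\|_1-\|v\|_2\big|\le\eps\|v\|_2
\quad\text{and}\quad
\|Bv\|_2\le3\sqrt q\,\|v\|_2
\qquad\text{for all }v\in\Sigma_k .
\]

\begin{lemma}\label{lem:good}
Fix $0<\eps\le1$ and an integer $L\ge1$. There are $C,c>0$, depending only on $\eps$ and $L$, such that for $q\ge Cq_0$ a $q\times n$ standard Gaussian matrix $B$ is $(Ls,\eps)$-good with probability at least $1-3e^{-cq}$.
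\end{lemma}

\begin{lemma}\label{lem:bits}
Let $B$ be $(k,\eps)$-good, let $y\in\{\pm1\}^q$, and put $g=\kappa B^*y$.
\begin{enumerate}
\item[(a)] If $|U|\le k$, then $\|g_U\|_2\le1+\eps$.
\item[(b)] If $y=f\odot\sign(Bh+e)$ with $h\in\Sigma_k$, $\|e\|_\infty\le\eps$, and at most $\eps^2q$ flips, then
\[
\ip gh\ge(1-9\eps)\|h\|_2-3\eps .
\]
\end{enumerate}
\end{lemma}

\section{Exponential decay: The original algorithms}\label{sec:orig}

We now recall the algorithms of \cite{BFNPW} in rescaled form. Here $r_t=R\,2^{-t}$ and $x_0=0$. In round $t$, write $B=A^{(t)}$ and $h=(x-x_{t-1})/r_{t-1}$. The thresholds are $Bx_{t-1}+r_{t-1}\theta$ for some $\theta\in\R^q$, so the bits are
\[
y=f^{(t)}\odot\sign(Bh-\theta+\tilde e),\qquad \tilde e=e^{(t)}/r_{t-1}.
\]
They are used to compute an estimate $\hat h$ of $h$, and the update is $x_t=H_s(x_{t-1}+r_{t-1}\hat h)$. There are two ways of choosing $\theta$ and $\hat h$.

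\paragraph{Second-order cone programming.}
Take $\theta=2\gamma$, where $\gamma$ is an independent standard normal vector. Let $\hat h$ be any solution of
\begin{equation}\label{eq:socp}
\min\|z\|_1\quad\text{subject to}\quad\|z\|_2\le2,\qquad y_i(Bz-\theta)_i\ge0\ \text{ for all }i.
\end{equation}

\paragraph{Hard thresholding.}
Let $q$ be even, and split $B$ into halves $B_1,B_2$ with bits $y_1,y_2$. On the first half take $\theta=0$, and put $u=H'_{2s}(B_1^*y_1)$. A fixed rule selects a unit vector $v\perp u$ supported in $\supp(u)$. On the second half take $\theta=B_2w$, where $w=2(u+v)$. Finally, set
\[
\xi=-\ip{H'_{2s}(B_2^*y_2)}{v},\qquad \hat h=2\phi(\xi)\,u,\qquad\text{where }\ \phi(\xi)=1-\frac{\sqrt{1-\xi^2}}{\xi}.
\]
We assume $n\ge2$. Almost surely $B_j^*y_j$ has no zero entry for any sign vector $y_j$, so $u$, $v$, and $\xi$ are well defined.

\begin{theorem}\label{thm:orig}
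There are absolute constants $C,c,\eta>0$ with the following property. Let $R>0$ and $m\ge q\ge Cq_0$. In each of the cases below, with probability at least $1-6Te^{-cq}$,
\[
\|x-x_T\|_2\le R\,2^{-T}
\]
simultaneously for all $x\in\Sigma_s$ with $\|x\|_2\le R$ and all the indicated corruptions:
\begin{enumerate}
\item[(i)] hard thresholding, with $\|e\|_\infty\le\eta R\,2^{-T}$ and at most $\eta q$ flips in each batch;
\item[(ii)] cone programming, with $e=0$ and no flips;
\item[(iii)] cone programming, with $\|e\|_\infty\le\eta R\,2^{-T}$ and no flips, provided that $n\ge2q$.
\end{enumerate}
\end{theorem}

With $q$ of order $q_0$, case (ii) gives Theorem~1 of \cite{BFNPW}, and cases (i) and (iii) give its Corollary~7. That corollary inherits the hypothesis $n\ge2q$ from Theorems~2 and~4 of the same paper. We need the hypothesis only in case (iii), to produce a feasible point.

\section{Proofs}\label{sec:proofs}

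We use two textbook facts \cite[Chapter~8 and Appendix~C]{FR}.
\begin{itemize}
\item \emph{Gaussian concentration.} A $\sigma$-Lipschitz function of a standard normal vector exceeds its mean by more than $\beta>0$ with probability at most $e^{-\beta^2/(2\sigma^2)}$.
\item \emph{Nets.} The unit sphere of $\R^k$ contains a $\delta$-net with at most $(1+2/\delta)^k$ points.
\end{itemize}

\subsection{Exponential decay from prescribed steps}\label{sec:mainproof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps=10^{-3}$ and $\eta=\eps^2$. By Lemma~\ref{lem:good}, all $T$ batches are $(3s,\eps)$-good with the stated probability. On this event we show by induction that $\|x-x_t\|_2\le r_t$. This holds for $t=0$.

In round $t$, rescale so that $r_{t-1}=1$, which does not change the bits. Then $h=x-x_{t-1}\in\Sigma_{2s}$ has norm at most $1$, and the noise is bounded by $\eps$. Put
\[
g=\kappa\,(A^{(t)})^*y^{(t)},\qquad z=x_{t-1}+g/2,\qquad d=x-z=h-g/2 .
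\]
Choose $S\supseteq\supp(x)$ with $|S|=s$, and let $S'$ be the set of $s$ indices kept in $x_t=H_s(z)$. The set $U=S\cup S'\cup\supp(x_{t-1})$ contains $\supp(h)$ and has at most $3s$ elements. Lemma~\ref{lem:bits} and the inequality $\|h\|_2^2\le\|h\|_2$ give
\begin{equation}\label{eq:key}
\|d_U\|_2^2=\|h\|_2^2-\ip gh+\tfrac14\|g_U\|_2^2
\le\|h\|_2^2-\|h\|_2+12\eps+\tfrac14(1+\eps)^2\le\tfrac14+13\eps .
\end{equation}
By the choice of $S'$, we have $\|z_{S\setminus S'}\|_2\le\|z_{S'\setminus S}\|_2=\|d_{S'\setminus S}\|_2$. Since $x=d+z$,
\begin{equation}\label{eq:three}
\|x-x_t\|_2^2=\|d_{S'}\|_2^2+\|x_{S\setminus S'}\|_2^2
\le\|d_{S'}\|_2^2+\big(\|d_{S\setminus S'}\|_2+\|d_{S'\setminus S}\|_2\big)^2\le3\|d_U\|_2^2 .
\end{equation}
The right side is at most $3/4+39\eps<(9/10)^2$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Let $k=\min(Ls,n)$. For each set of $k$ coordinates, take an $(\eps/8)$-net of the unit vectors supported there. Together the nets have at most $\binom nk(17/\eps)^k\le(17en/(\eps s))^{Ls}$ points.

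For a fixed unit vector $v$, the vector $Bv$ is standard normal. As a function of it, $\kappa\|Bv\|_1$ is $\kappa\sqrt q$-Lipschitz with mean $1$, and $\|Bv\|_2$ is $1$-Lipschitz with mean at most $\sqrt q$. Hence
\[
\big|\,\kappa\|Bv\|_1-1\big|\le\eps/2\quad\text{and}\quad\|Bv\|_2\le2\sqrt q
\]
except with probability $3e^{-\eps^2q/(4\pi)}$. For large $C$, a union bound gives these inequalities at all net points with the stated probability.

Let $\mu$ be the maximum of $\|Bv\|_2$ over unit vectors $v\in\Sigma_k$. Each such $v$ differs from a net point by a $k$-sparse vector of norm at most $\eps/8$. Thus $\mu\le2\sqrt q+\mu/8$, so $\mu\le3\sqrt q$. Passing from the net point to $v$ then changes $\kappa\|Bv\|_1$ by at most $\kappa\sqrt q\,\mu\,\eps/8\le\eps/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bits}]
Part (a) follows from
\[
\|g_U\|_2^2=\kappa\ip y{Bg_U}\le\kappa\|Bg_U\|_1\le(1+\eps)\|g_U\|_2 .
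\]
For (b), let $J$ be the set of flips. Off $J$, the product $y_i(Bh)_i$ can be negative only if $|(Bh)_i|\le\eps$. On $J$, the Cauchy--Schwarz inequality gives $\|(Bh)_J\|_1\le\eps\sqrt q\,\|Bh\|_2\le3\eps q\|h\|_2$. Since $2\kappa q=\sqrt{2\pi}<8/3$,
\[
\ip gh=\kappa\sum_iy_i(Bh)_i\ge\kappa\|Bh\|_1-2\kappa\big(\eps q+3\eps q\|h\|_2\big)\ge(1-9\eps)\|h\|_2-3\eps.\qedhere
\]
\end{proof}

Theorem~\ref{thm:main} is now proved. The rest of this section concerns Theorem~\ref{thm:orig}.

\subsection{Reduction of the original algorithms to one batch}

It suffices to show that, with probability at least $1-6e^{-cq}$, a batch yields $\|h-\hat h\|_2\le1/4$ for all $h\in\Sigma_{2s}$ with $\|h\|_2\le1$ and all admissible corruptions. Indeed, if $\|x-x_{t-1}\|_2\le r_{t-1}$, then $z=x_{t-1}+r_{t-1}\hat h$ is within $r_{t-1}/4$ of $x$. The vector $x_t=H_s(z)$ is at least as close to $z$ as $x$ is, so $\|x-x_t\|_2\le2\|x-z\|_2\le r_t$. Induction and a union bound over the batches finish the proof.

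Admissible noise satisfies $\|\tilde e\|_\infty\le\eta$. Below, $o(1)$ denotes a number or vector whose modulus or Euclidean norm is bounded by a function of $\eps$ alone that tends to $0$ with $\eps$. We prove that $\hat h=h+o(1)$, with $C,c,\eta$ depending only on $\eps$. It then remains to take $\eps$ to be a small absolute constant.

\subsection{The hard-thresholding-based scheme}\label{sec:ht}

\begin{proof}[Proof of Theorem~\ref{thm:orig}(i)]
Take $\eta=\eps^2/2$. By Lemma~\ref{lem:good}, we may assume that both halves are $(4s,\eps)$-good. Let $g_1,g_2$ be the corresponding vectors from Lemma~\ref{lem:bits}. For $g\in\{g_1,g_2\}$ and $p\in\Sigma_{2s}$ with $\|p\|_2\le3$, we claim that
\begin{equation}\label{eq:align}
\ip gp\ge\|p\|_2-o(1)\qquad\Longrightarrow\qquad p=\|p\|_2\,H'_{2s}(g)+o(1).
\end{equation}
Indeed, $p'=\|p\|_2H'_{2s}(g)$ maximizes $\ip g\cdot$ among $2s$-sparse vectors of norm $\|p\|_2$. Lemma~\ref{lem:bits}(a) therefore gives $(1+\eps)\|p+p'\|_2\ge\ip g{p+p'}\ge2\|p\|_2-o(1)$. Hence $\|p-p'\|_2^2=4\|p\|_2^2-\|p+p'\|_2^2=o(1)$.

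Put $a=\|h\|_2$. The first half measures $h$, so Lemma~\ref{lem:bits}(b) and \eqref{eq:align} give $h=au+o(1)$. The second half measures $h-w\in\Sigma_{4s}$. The vector
\[
p=au-w=-(2-a)u-2v\in\Sigma_{2s}
\]
satisfies $2\le\|p\|_2\le3$ and differs from $h-w$ by a $4s$-sparse vector of norm $o(1)$. The two parts of Lemma~\ref{lem:bits} thus give $\ip{g_2}p\ge\|p\|_2-o(1)$. By \eqref{eq:align}, we have $\xi=\xi_0+o(1)$, where
\[
\xi_0=-\frac{\ip pv}{\|p\|_2}=\frac2{\sqrt{4+(2-a)^2}}\in\Big[\frac1{\sqrt2},\frac2{\sqrt5}\Big].
\]
The function $\phi$ is Lipschitz near this interval, and $2\phi(\xi_0)=a$. Hence $\hat h=au+o(1)=h+o(1)$.
\end{proof}

\subsection{The second-order-cone-programming-based scheme}\label{sec:socp}

Here we exhibit a function that is affine on the feasible set and close to a strongly convex function. This is possible only on a set of small diameter.

\begin{proof}[Proof of Theorem~\ref{thm:orig}(ii)]
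Let $k=\lceil\eps^{-2}\rceil s$. By Lemma~\ref{lem:good} in dimension $n+1$, we may assume that $\tilde B=[B,-\gamma]$ is $(k,\eps)$-good. Split any $p\in\R^{n+1}$ into pieces $p_0,p_1,\dots$ of $k$ entries in order of decreasing modulus, the last piece possibly shorter. For $j\ge1$ we have $\|p_j\|_2\le\|p_{j-1}\|_1/\sqrt k$. The triangle inequality then gives
\[
\big|\,\kappa\|\tilde Bp\|_1-\|p\|_2\big|\le\eps\|p_0\|_2+3\sum_{j\ge1}\|p_j\|_2\le\eps\|p\|_2+3\eps\|p\|_1/\sqrt s .
\]
Take $p=(z,2)$ with $z$ in the convex set $D=\{z:\|z\|_2\le2,\ \|z\|_1\le3\sqrt s\}$. We find that
\[
F(z)=\kappa\|Bz-\theta\|_1\qquad\text{and}\qquad\psi(z)=\sqrt{4+\|z\|_2^2}
\]
differ by at most $18\eps$ on $D$. On the feasible set of \eqref{eq:socp}, which is convex, $F(z)=\kappa\ip y{Bz-\theta}$ is affine. On $D$, the Hessian of $\psi$ is at least $4\psi^{-3}I\succeq I/6$. Hence any two feasible points $z,z'\in D$ satisfy
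\begin{equation}\label{eq:cell}
\frac1{24}\|z-z'\|_2^2\le\psi(z)+\psi(z')-2\psi\Big(\frac{z+z'}2\Big)\le72\eps .
\end{equation}
Without noise, $h$ is feasible and lies in $D$. By minimality $\hat h\in D$ as well, so $\hat h=h+o(1)$.
\end{proof}

With noise, $h$ need not be feasible, and we have to find a feasible point nearby. For this step alone we use Gordon's inequality \cite{Gor}: if $K$ is a nonempty compact subset of the Euclidean unit ball of $\R^n$, and $B\in\R^{q\times n}$ and $G\in\R^n$ are standard Gaussian, then
\begin{equation}\label{eq:gordon}
\E\min_{\|\zeta\|_2=1}\max_{v\in K}\ip\zeta{Bv}\ge W(K)-\sqrt q,\qquad\text{where }\ W(K)=\E\max_{v\in K}\ip Gv .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:orig}(iii)]
Let $C\ge2$ be the constant from case (ii). The program \eqref{eq:socp} does not involve $s$, and raising $s$ by one at most doubles $q_0$. In analyzing one batch, we may therefore increase $s$ until $Cq_0\le q\le2Cq_0$.

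Let $K=\{v:\|v\|_2\le1,\ \|v\|_1\le\sqrt{Ms}\}$. We first check that $W(K)\ge1.2\sqrt q$ for an integer $M$ depending only on $C$. If $Ms\ge n$, then $W(K)=\E\|G\|_2\ge\sqrt{n-1}\ge1.2\sqrt q$, because $n\ge2q\ge4$. Otherwise, form $Ms$ disjoint groups of $\lfloor n/(Ms)\rfloor$ coordinates. In each group, let $v$ have the single nonzero entry $\sign(G_i)/\sqrt{Ms}$, placed where $|G_i|$ is largest. The usual lower bound for the expected maximum of independent Gaussians gives, for an absolute $c_0>0$,
\[
W(K)^2\ge c_0\,Ms\log\frac{en}{Ms}\ge\frac{c_0M}{1+\log M}\,q_0 .
\]
This exceeds $1.44\,q$ when $M$ is large.

The min--max in \eqref{eq:gordon} is a $1$-Lipschitz function of the entries of $B$. It is therefore at least $0.1\sqrt q$, except with probability $e^{-q/200}$. In that case the convex set $BK$ contains the centered ball of radius $0.1\sqrt q$, by separation. So every $\tilde e$ with $\|\tilde e\|_\infty\le\eta$ equals $Bv$ for some $v\in10\eta K$.

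Take $\eta=\eps/(10\sqrt M)$, so that $\|v\|_2\le\eps$ and $\|v\|_1\le\sqrt s$. Since $y=\sign(B(h+v)-\theta)$, the point $h+v$ is feasible. It lies in $D$, and hence so does $\hat h$. Now \eqref{eq:cell} gives $\hat h=h+o(1)$.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Related work}

The theorem, the division into batches, and the induction on a shrinking error bound are due to Baraniuk, Foucart, Needell, Plan, and Wootters \cite{BFNPW}. Thresholds placed at the current estimate also appear in the methods of Kamilov, Bourquard, Amini, and Unser \cite{KBAU} and of Fang, Shen, Yang, and Li \cite{FSYL}.

The update in Algorithm~\ref{alg} is a thresholded subgradient step for the $\ell_1$ loss, and it is known in unquantized sparse recovery. Foucart and Lecu\'e \cite{FLe} use a step size proportional to the $\ell_1$-norm of the residual, which the bits do not reveal. Geometric step sizes go back to Shor and Goffin; see \cite{Gof}. Shen, Li, Cai, and Xia \cite{SLCX} combine them with hard thresholding for robust regression, and their analysis expands the same square as \eqref{eq:key}; see also \cite{XLL}. Our observation is that, with a schedule fixed from the bound $R$, this iteration is itself an adaptive one-bit quantizer. Its analysis gives the whole guarantee of \cite{BFNPW}, uniformly in the signal and the corruptions.

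Lemma~\ref{lem:good} is classical; see \cite{Sch} for a general version. Its use for one-bit measurements, including the noiseless form of Lemma~\ref{lem:bits}, is due to Foucart \cite{Fou17}. Inequality \eqref{eq:three} is the standard thresholding estimate from \cite{Fou11}. Sections~\ref{sec:ht} and~\ref{sec:socp} adapt two ideas from \cite{Fou17,DJR}, namely the parallelogram law and the additivity of the $\ell_1$-norm on vectors with equal signs. Strong convexity in \eqref{eq:cell} replaces the projection onto the sphere used in \cite{BFNPW,DJR}. Treating the dither as an extra column and absorbing the noise into the signal both follow \cite{BFNPW}. The inclusion that we derive from Gordon's inequality is a form of the quotient property \cite{Woj}.

\subsection{Conclusions}

Exponential decay needs only an upper bound on the current error, and that bound can follow a fixed schedule. With magnitude recovery removed, the proof reduces to the two inequalities \eqref{eq:key} and \eqref{eq:three} and two elementary lemmas. We have not optimized the constants, nor pursued the quantitative single-batch rates of \cite[Section~2]{BFNPW}, which the main theorem does not require.

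\end{document}
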